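# Codes from m-sequences: Shannon optimality at every rate and a universal law for their hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The windows of length $t$ of an m-sequence of order $n$ over $\mathbb F_q$, together with zero, form a linear $[t,n]$ code $C_t$. We prove that for almost every m-sequence these nested codes achieve the capacity of every nondegenerate symmetric memoryless channel. They need only $O(\log n)$ more symbols than the best possible code, and the length can be chosen so that $C_t$ has a complementary dual. For every m-sequence over every finite field, we also determine the exact rank distribution of the associated Gram matrices, proving both conjectures of Liu, Tang, Fan and Zhou. Finally, we show that the hull dimension of $C_t$, as a function of $t$, follows an explicit Markov chain up to an exponentially small error.

## 1. Introduction

Fix a prime power $q$. Logarithms are to base $q$, and implied constants may depend on $q$. Let $f\in\mathbb F_q[z]$ be a monic primitive polynomial of degree $n\ge2$, where $q^n>4$. Let $\alpha$ be a root of $f$ and put $N=q^n-1$.

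Let $(s_j)$ be an m-sequence with characteristic polynomial $f$, and let $G_t=(s_{i+j})_{0\le i<n,\,0\le j<t}$. The row space of $G_t$ is the punctured simplex code
$$C_t=\{(\operatorname{Tr}(\lambda\alpha^j))_{0\le j<t}:\lambda\in\mathbb F_{q^n}\}.$$
We identify vectors with polynomials, so that $C_t^\perp$ consists of the multiples of $f$ of degree less than $t$. Put
$$h(t)=n-\operatorname{rank}(G_tG_t^{\top}).$$
For $t\ge n$, this is the dimension of the hull $C_t\cap C_t^\perp$. The code is *LCD* if $h(t)=0$.

### Previous results

**Error correction.** The weights of windows of m-sequences have been studied since Lindholm [2]. Shirvanimoghaddam [3] proposed the binary codes $C_t$ as *primitive rateless codes*. He reported performance close to the finite-length limits, supported by simulations and by approximations that rest on a randomness assumption.

For $t\le2n$, a simple count (see (G2) in Section 4) makes the classical random-coding argument available. Below rate $1/2$ that argument fails, because the codes for all $f$ together contain fewer than $q^{2n}$ of the $q^t$ words. To my knowledge, no capacity theorem was known in this range. The dual codes can be controlled by counting divisors, as in [4], but such control does not in general transfer to the codes themselves [5].

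**Hulls.** For $q=2$, Liu, Tang, Fan and Zhou [1] determined the distribution of $h$, proved two restrictions on consecutive values, and counted the local minima of the rank. They conjectured formulas for $q=3$ and $q=5$, and asked whether all finite fields share a common pattern.

### Results

A *symmetric channel* consists of a probability space $(\mathcal Y,Q)$ with a measure-preserving action of $(\mathbb F_q,+)$, and output densities $\rho(x,\cdot)$ satisfying
$$\rho(x,y)=\rho(0,y-x),\qquad \frac1q\sum_{x\in\mathbb F_q}\rho(x,y)=1.$$
Examples are the $q$-ary symmetric channel, the erasure channel and the binary-input Gaussian channel.

Let $i_t$ be a sum of $t$ independent copies of $\log\rho(0,Y)$, where $Y$ is the output on input $0$. The capacity is $I=\mathbb E\,i_1$ and the dispersion is $V=\operatorname{Var}i_1$. We call the channel *nondegenerate* if $I<1$ and distinct inputs have distinct output laws. In that case $I>0$.

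Write $P_e(C)$ for the average block error probability of $C$ under maximum-likelihood decoding. Let $P^*(t,n)$ be its minimum over **all** codes of length $t$ with $q^n$ codewords.

**Theorem A.** There are sets $\mathcal G_n$, containing a proportion $1-O(1/n)$ of the primitive polynomials of degree $n$, with the following property. For every nondegenerate symmetric channel, the statements below hold for all large $n$ and all $f\in\mathcal G_n$. Constants may depend on the channel and on $R$ or $\varepsilon$.

1. For each fixed $0<R<I$ there is $c>0$ such that $P_e(C_t)\le\exp(-cn)$ whenever $t\ge n/R$.
2. There is $K$ such that, for all $t\ge n$ and $t'\ge t+K\log n$,
$$P_e(C_{t'})\le P^*(t,n)+3/n.$$
3. Suppose $V>0$, and fix $0<\varepsilon<1$. Let $x_\varepsilon$ be the upper $\varepsilon$-quantile of the standard normal law. The least $t$ with $P_e(C_t)\le\varepsilon$ equals
$$\frac nI+x_\varepsilon\sqrt{\frac{nV}{I^3}}+O(\log n),$$
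as does the least length of any code with $q^n$ codewords and error probability at most $\varepsilon$.
4. Every set of at least $12\log n$ consecutive integers in $[n,n^2]$ contains a $t$ for which $C_t$ is LCD.

The sets $\mathcal G_n$ do not depend on the channel. Thus one shift register attains both capacity and the optimal second-order term [11] on all these channels, and it does so with LCD codes. We do not obtain an efficient decoder, nor the Gilbert–Varshamov distance below rate $1/2$.

The next two theorems hold for **every** primitive $f$. Put $e=2$ if $q$ is odd and $e=1$ if $q$ is even.

**Theorem B.** Let $N_k$ be the number of $t\in[1,N]$ with $\operatorname{rank}(G_tG_t^\top)=k$.

1. If $q$ is odd, then
$$N_0=2,\qquad N_k=\frac{2(q-1)}{q+1}\big(q^k-(-1)^k\big)\quad(0<k<n),$$
$$N_n=\frac{q-1}{q+1}\big(q^n-(-1)^n\big)-2.$$
If $q$ is even, then
$$N_0=1,\quad N_1=q,\quad N_k=(q-1)q^{k-1}\ \ (1<k<n),\quad N_n=(q-1)q^{n-1}-2.$$
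2. Both conjectures of [1] hold. That is, on the range $1\le t\le N/(q-1)$ the counts are:

| | $k=0$ | $0<k<n$ | $k=n$ |
|---|---|---|---|
| $q=3$ | $1$ | $(3^k-(-1)^k)/2$ | $(3^n-(-1)^n)/4-1$ |
| $q=5$ | $0$ | $(5^k-(-1)^k)/3$ | $(5^n-(-1)^n)/6$ |

3. For every $q$ and $\varepsilon>0$, the count on any interval of $M\le N$ positive integers is $MN_k/N+O_\varepsilon(q^{k/2+\varepsilon n})$.

In particular, on every interval of length at least $q^{(1/2+\varepsilon)n}$, the limiting proportion of $t$ with $h(t)=0$ is $\pi_0=(q-1)/(q+e-1)$. For $j\ge1$, the limiting proportion with $h(t)=j$ is $e\pi_0q^{-j}$. This is the common pattern sought in [1].

To describe the dynamics, let $(\mathsf h_j)$ be the stationary second-order Markov chain with the following transitions.

| last two values | next value |
|---|---|
| $0,\ 0$ | $1$ with probability $e/q$, otherwise $0$ |
| $1,\ 0$ | $1$ with probability $(e-1)/q$, otherwise $0$ |
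| $j-1,\ j$ with $j\ge1$ | $j+1$ with probability $1/q$, otherwise $j-1$ |
| $j+1,\ j$ with $j\ge1$ | $j-1$ |

**Theorem C.** There is $c=c(q)>0$ with the following property. If $T$ is uniform on $[1,N]$ and $L\le cn$, then the laws of $(h(T+1),\dots,h(T+L))$ and $(\mathsf h_1,\dots,\mathsf h_L)$ differ by $O(\exp(-cn))$ in total variation, uniformly in $f$.

Throughout, $\psi$ is a nontrivial additive character of $\mathbb F_q$. We use two theorems of Weil.

- **(W1)** If $\xi$ is a nontrivial Dirichlet character modulo $F\in\mathbb F_q[z]$, then $L(y,\xi)=\sum_{g\text{ monic}}\xi(g)y^{\deg g}$ is a polynomial of degree less than $\deg F$. Its inverse roots have modulus at most $\sqrt q$ [14].
- **(W2)** If $a,b\in\mathbb F_{q^r}$ and $a\ne0$, then $\big|\sum_{x\in\mathbb F_{q^r}^*}\psi(\operatorname{Tr}(a/x+bx))\big|\le2q^{r/2}$ [15, Theorem 5.45].

## 2. A coding theorem from the dual code

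A *type class* is an orbit of $\mathbb F_q^t$ under coordinate permutations. Fix a nondegenerate symmetric channel, and choose $Z\in(0,1)$ such that
$$\int\sqrt{\rho(0,y)\rho(x,y)}\,dQ(y)\le Z\qquad\text{for all }x\ne0.$$

**Proposition 1.** Let $C$ be a linear $[t,n]$ code of minimum distance $\Delta$. Suppose that
$$|C^\perp\cap\mathcal T|\le\kappa q^{-n}|\mathcal T|\quad\text{for every type class }\mathcal T\ne\{0\}.\tag{1}$$
Then, for every integer $0\le s\le t$,
$$P_e(C)\le\Pr(i_t<n+s)+(1+\kappa)Z^{s\Delta/t}.$$

This is a dual counterpart of the Shulman–Feder bound [6]. Dual weights have been used before to control list decoding [7], and minimum distance to pass from weak to reliable decoding [8, 9, 10]. The point here is that the total loss is only logarithmic when $\kappa$ is polynomial and $\Delta$ is linear in $t$.

*Proof.* For $x\in\mathbb F_q^t$, let $\rho_x$ be the product density on $\mathcal Y^t$, and put
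$$g_x=\sqrt{\rho_x}\;\mathbf 1[\rho_x\ge q^{n+s}].$$
Inner products are taken in $L^2(Q^t)$. Count ties as errors. By symmetry we may assume that $0$ is sent. Where $\rho_x\ge\rho_0\ge q^{n+s}$, we have $\rho_0\le g_0g_x$. Hence
$$P_e(C)\le\Pr(i_t<n+s)+\sum_{0\ne x\in C}\langle g_0,g_x\rangle.\tag{2}$$

For a set $S$ of $s$ coordinates, let $\rho_x^S$ be the product of the densities *outside* $S$. Put
$$g_x^S=\sqrt{\rho_x^S}\;\mathbf 1[\rho_x^S\ge q^n],\qquad F(x)=\mathbb E_S\langle g_0^S,g_x^S\rangle,$$
where $S$ is uniform.

Each one-letter density is at most $q$, so $\rho_x\ge q^{n+s}$ implies $\rho_x^S\ge q^n$. Integrating over the coordinates in $S$ gives
$$\langle g_0,g_x\rangle\le Z^{|S\cap\operatorname{supp}x|}\langle g_0^S,g_x^S\rangle.$$
Divide by the power of $Z$, average over $S$, and apply Jensen's inequality. This yields
$$\langle g_0,g_x\rangle\le Z^{s\Delta/t}F(x)\qquad(0\ne x\in C).\tag{3}$$

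Write $F(x)=\sum_v\widehat F(v)\psi(v\cdot x)$. Since $F(x'-x)=\mathbb E_S\langle g_x^S,g_{x'}^S\rangle$, the function $F$ is positive semidefinite, and so $\widehat F\ge0$. It is invariant under coordinate permutations, so $\widehat F$ is constant on type classes. Also $\sum_v\widehat F(v)=F(0)\le1$. Finally, $g_x^S\le q^{-n/2}\rho_x^S$ and $\mathbb E_x\rho_x^S=1$, so
$$\widehat F(0)=\mathbb E_S\|\mathbb E_xg_x^S\|^2\le q^{-n}.$$
Poisson summation and (1) now give
$$\sum_{x\in C}F(x)=q^n\sum_{v\in C^\perp}\widehat F(v)\le1+\kappa.$$
Combine this with (2) and (3). ∎

## 3. The rank distribution

Write $\bar g(z)=g(1/z)$. For a polynomial $g$, write $g^*=z^{\deg g}\bar g$. Call a polynomial $u$ *admissible* if $u(0)=1$ and $\gcd(u,u^*)=1$. The parametrization by admissible polynomials, and the method of counting them, extend those of [1].

The elements $\alpha$ and $\alpha^{-1}$ are not conjugate. Otherwise $q^n-1$ would divide some $q^i+1$ with $0\le i<n$, which our assumptions exclude. Thus $\gcd(f,f^*)=1$.

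Expanding the traces, each entry of $G_NG_N^\top$ is a linear combination of the sums $\sum_{j<N}\alpha^{j(q^i+q^{i'})}$, and these all vanish. Hence $h$ has period $N$, and we regard it as a function on $\mathbb Z/N$.

**Lemma 2.** The number $h(t)$ is the dimension of the space of pairs $(p,r)$ of polynomials of degree less than $n$ such that
$$r(\alpha)=\alpha^tp(\alpha),\qquad r(\alpha^{-1})=\alpha^{-t}p(\alpha^{-1}).\tag{4}$$
Consequently $h$ is unchanged when $\alpha^t$ is replaced by $\alpha^{-t}$ or by $-\alpha^t$.

*Proof.* By periodicity we may assume $t\ge n$. A word $fg$ of $C_t^\perp$, with $\deg g<t-n$, lies in $C_t$ exactly when it is orthogonal to $z^jf$ for all $0\le j<t-n$. This says that the coefficients of $z^n,\dots,z^{t-1}$ in $ff^*g$ vanish. Equivalently, $ff^*g=r-z^tp$ with $\deg p,\deg r<n$. The pairs that arise are exactly those satisfying (4), and the correspondence is bijective.

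The two symmetries come from swapping $p$ and $r$, and from negating $p$. ∎

**Lemma 3.** We have $h(t)>0$ if and only if
$$\alpha^t=\pm\alpha^s\,u^*(\alpha)/u(\alpha)\tag{5}$$
for an admissible $u$ of degree $d$ and an integer $s$ with $d+|s|<n$. The data $(\pm1,s,u)$ are then unique. Whenever (5) holds with $d<n$ and $d+|s|\le n$, we have
$$h(t)=n-d-|s|.$$

*Proof.* Suppose $h(t)>0$. The solution space of (4) is stable under the involution $(p,r)\mapsto(z^{n-1}\bar r,z^{n-1}\bar p)$. In any characteristic, an involution of a nonzero space has an eigenvector with eigenvalue $\pm1$. So there is a solution with $p\ne0$ and $r=\pm z^{n-1}\bar p$. The rational function $\varphi=r/p$ has degree less than $n$, and it satisfies $\varphi\bar\varphi=1$ and $\varphi(\alpha)=\alpha^t$.

The zeros of a function with $\varphi\bar\varphi=1$ are the inverses of its poles. Such a function therefore has a unique expression $\pm z^su^*/u$ with $u$ admissible, and its degree is $d+|s|$.

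If two such functions of degree less than $n$ agree at $\alpha$, they also agree at $\alpha^{-1}$. The numerator of their difference then has $2n$ roots and degree at most $2n-2$, so it vanishes. This proves uniqueness.

Finally, suppose (5) holds with $d<n$ and $d+|s|\le n$. By the symmetries in Lemma 2, we may take the plus sign and $s\ge0$. Then (4) says that
$$ff^*\mid ru-z^su^*p.\tag{6}$$
The right side has degree less than $2n$, so it is zero. The solutions are $(p,r)=g\cdot(u,z^su^*)$ with $\deg g<n-d-s$. ∎

Thus the graph of $h$ consists of zeros and of *tents* $0,1,\dots,H,\dots,1,0$. Each admissible $u$ of degree $d<n$ gives $e$ tents per period, each of height $H=n-d$.

### Proof of Theorem B

**Part 1.** Let $A_d$ be the number of admissible polynomials of degree $d$. Every $g$ with $g(0)=1$ factors uniquely as $g=vu$, with $u$ admissible, $v(0)=1$ and $v^*=\pm v$. Indeed, $v$ is the normalized $\gcd(g,g^*)$.

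Each such $v$ is uniquely a palindromic polynomial of even degree times a factor from $\{1,\,1+z,\,1-z,\,1-z^2\}$ if $q$ is odd, or from $\{1,\,1+z\}$ if $q$ is even. So the polynomials $v$ have generating function $(1+y)^e/(1-qy^2)$. The polynomials $g$ have generating function $(1-y)/(1-qy)$. Hence
$$\sum_dA_dy^d=\frac{(1-y)(1-qy^2)}{(1-qy)(1+y)^e}.\tag{7}$$

By Lemma 3, for $k<n$ the number $N_k$ is the coefficient of $y^k$ in
$$e\,\frac{1+y}{1-y}\sum_dA_dy^d=\frac{e(1-qy^2)}{(1-qy)(1+y)^{e-1}}.$$
Expanding gives the stated values, and $N_n=N-\sum_{k<n}N_k$.

**Part 2.** For $q=3$, the function $h$ has period $N/2$, so we halve the counts.

For $q=5$, consider the group generated by $t\mapsto-t$ and $t\mapsto t+N/2$, which preserves $h$. Its orbits of size four are represented by $0<t<N/4$. The other orbits are $\{0,N/2\}$ and $\{N/4,3N/4\}$. The first of these accounts for $N_0=2$. Since $4\mid N_k$ for $0<k<n$, the second has rank $n$. The counts on $[1,N/4]$ are therefore $0$, $N_k/4$ and $(N_n+2)/4$, as claimed.

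**Part 3.** For $k<n$ and a nontrivial character $\chi$ of $\mathbb F_{q^n}^*$, let $S_k$ be the sum of $\chi(\alpha^t)$ over those $t\in\mathbb Z/N$ with $h(t)=n-k$. We show that $S_k\ll_\varepsilon q^{k/2+\varepsilon n}$. If $\chi(-1)=-1$, then $S_k=0$, so assume $\chi(-1)=1$.

Put $\zeta=\chi(\alpha)$ and $\xi(g)=\chi(g(\alpha^{-1})/g(\alpha))$. Then $\xi$ is a nontrivial Dirichlet character modulo $ff^*$, trivial on constants. The multiplicative weight $\chi(g^*(\alpha)/g(\alpha))=\zeta^{\deg g}\xi(g)$ equals $1$ when $g^*=\pm g$ and $\deg g<n$. Repeating Part 1 with this weight shows that $S_k$ is the coefficient of $y^k$ in
$$e\,L(\zeta y,\xi)\,(1-\zeta^{-1}y)\,\frac{1-qy^2}{(1+y)^e}\sum_{s\in\mathbb Z}\zeta^sy^{|s|}.$$
Here $1-\zeta^{-1}y$ removes the Euler factor at $z$. All factors except $L$ are bounded on $|y|\le q^{-1/2}$.

Write $L(y,\xi)=\exp\sum_{j\ge1}b_jy^j/j$. For $0<\varepsilon<1$, the Euler product and (W1) give
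$$|b_j|\le\min(q^j,2nq^{j/2})\le(2n)^{1-\varepsilon}q^{j(1+\varepsilon)/2}.$$
Thus $|L|\le\exp(O_\varepsilon(n^{1-\varepsilon}))$ on $|y|=q^{-1/2-\varepsilon}$. Cauchy's estimate gives the bound on $S_k$, after renaming $\varepsilon$.

The normalized Fourier coefficients of an interval in $\mathbb Z/N$ have absolute sum $O(\log N)$. This proves Part 3 for $k<n$, and the case $k=n$ follows by subtraction. ∎

## 4. Proof of Theorem A

Let $\Delta_t$ be the minimum distance of $C_t$, and let $B(t,r)$ be the size of a Hamming ball of radius $r$ in $\mathbb F_q^t$. Define $\mathcal G_n$ by three conditions.

- **(G1)** For $n\le t\le n^2$, the code $C_t$ satisfies (1) with $\kappa=n^{2q+4}$.
- **(G2)** For $n\le t\le2n$, we have $B(t,\Delta_t)>q^{t-n}n^{-4}$.
- **(G3)** For $n\le t\le n^2$, we have $h(t)<6\log n$.

The number of primitive polynomials is $\phi(N)/n\gg q^n/(n\log n)$, where $\phi$ is Euler's function. It therefore suffices to show that each condition excludes $O(q^nn^{-3})$ of them.

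*Condition (G1).* A nonzero polynomial of degree less than $n^2$ has at most $n$ monic irreducible factors of degree $n$. So $\sum_f|C_t^\perp\cap\mathcal T|\le n|\mathcal T|$, and a given pair $(t,\mathcal T)$ excludes at most $nq^n/\kappa$ polynomials. There are $O(n^{2q})$ such pairs.

*Condition (G2).* We claim that a nonzero word $x$ lies in $C_t$ for at most $q^{2n-t}$ polynomials $f$. Suppose it does so for one polynomial, with root $\alpha$. As a functional on polynomials of degree less than $t$, it is then $x(p)=\operatorname{Tr}(\lambda p(\alpha))$ with $\lambda\ne0$.

The linear map $g\mapsto(x(z^jg))_{0\le j<t-n}$, on polynomials of degree less than $n$, is surjective. Otherwise some nonzero $v$ of degree less than $t-n\le n$ would satisfy $x(vg)=0$ for all such $g$, forcing $v(\alpha)=0$. Hence the equations $x(z^jf)=0$, for $0\le j<t-n$, have exactly $q^{2n-t}$ monic solutions $f$ of degree $n$. This proves the claim. A union bound over words of small weight shows that each $t$ excludes at most $q^nn^{-4}$ polynomials.

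*Condition (G3).* Suppose $h(t)\ge H\ge1$. By Lemma 3 and (7), $f$ divides the numerator of $z^t-\varphi$, where $\varphi$ is one of $O(q^{n-H})$ rational functions of degree at most $n-H$. This list of functions does not depend on $f$. Each numerator is nonzero and has degree less than $n^2+n$. So each $t$ excludes $O(nq^{n-H})$ polynomials. Take $H=\lceil6\log n\rceil$ and sum over $t$.

Now fix $f\in\mathcal G_n$. A tent takes each value at most twice, so (G3) gives **Part 4**.

We record three facts. First, $P_e(C_t)$ is nonincreasing in $t$ and $\Delta_t$ is nondecreasing. Second, by (G2), for each $\eta>0$ there is $\delta>0$ such that $\Delta_t\ge\delta n$ whenever $t\ge(1+\eta)n$ and $n$ is large. Third, $i_1\le1$ and $\mathbb E\,q^{-i_1}\le1$, so Chernoff bounds apply to both tails of $i_t$.

For **Part 1**, apply Proposition 1 with $t=\lceil n/R\rceil$ and $s=\lfloor(I-R)t/2\rfloor$. Both terms are exponentially small.

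Next choose $\eta>0$ with $(1+\eta)I<1$. Proposition 1, with $s$ a large multiple of $\log n$, gives a constant $K_1$ such that
$$P_e(C_t)\le\Pr(i_t<n+K_1\log n)+1/n\qquad\text{for }(1+\eta)n\le t\le3n/I.\tag{8}$$
In the other direction, we have the standard converse [12]
$$P^*(t,n)\ge\Pr(i_t\le n-\log n)-1/n.\tag{9}$$
To see this, take any code with decoding regions $D_x$. Given any input $x$, the variable $\log\rho_x(Y)$ has the law of $i_t$. The probability of decoding correctly with $\rho_x(Y)\le q^n/n$ is at most $q^{-n}\sum_xQ^t(D_x)\,q^n/n\le1/n$.

For **Part 2**, there are three ranges.

- If $t<(1+\eta)n$, then (9) and Chernoff's bound give $P^*(t,n)\ge1-2/n$, and the claim is trivial.
- If $t\ge2n/I$, apply Part 1.
- Otherwise put $\ell=\lceil K\log n\rceil$, with $K$ so large that $\Pr(i_\ell<(K_1+1)\log n)\le1/n$. Splitting $i_{t+\ell}$ into two sums and using (8) and (9), we get
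$$P_e(C_{t+\ell})\le\Pr(i_t\le n-\log n)+2/n\le P^*(t,n)+3/n.$$

For **Part 3**, put $t_0=n/I+x_\varepsilon\sqrt{nV/I^3}$ and let $K_2$ be a large constant. By the Berry–Esseen theorem, the right side of (8) is less than $\varepsilon$ at $t=\lceil t_0+K_2\log n\rceil$. Likewise, the right side of (9) exceeds $\varepsilon$ at $t=\lfloor t_0-K_2\log n\rfloor$. Monotonicity in $t$ finishes the proof. ∎

## 5. Proof of Theorem C

We show that the values of $h$ after a tent are the nullities of a sequence of symmetric Toeplitz matrices. For random entries, these nullities follow the chain $\mathsf h$. We then prove that the entries equidistribute as the tent varies.

For a sequence $c_0,c_1,\dots$ in $\mathbb F_q$, put $T_m=(c_{|i-j|})_{0\le i,j<m}$ and $\nu_m=\dim\ker T_m$. In particular $\nu_0=0$, and we set $\det T_0=1$.

### 5.1 The path after a tent

Fix an admissible $u$ of degree $d<n$. Since $u$ and $\bar u$ are coprime, each element of $(u\bar u)^{-1}\mathbb F_q[z^{\pm1}]$ has the form $A/u+B/\bar u$ with Laurent polynomials $A,B$. This expression is unique up to moving a Laurent polynomial between the two terms.

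Expand the first term at $0$ and the second at $\infty$. This defines a two-sided series, compatibly with multiplication by $z$ and with $z\mapsto1/z$. Define $c_j=c_j(u)$ by letting $\sum_{j\in\mathbb Z}c_{|j|}z^j$ be the series of
$$\sigma=\frac{f\bar f}{u\bar u}.$$

**Lemma 4.** Let $t_u$ be the right endpoint of a tent belonging to $u$. Then $h(t_u+m)=\nu_m$ for all $m\ge0$. If $q$ is even, then $c_0\ne0$.

*Proof.* The number $h(t_u+m)$ is the dimension of the solution space of (6) with $s=n-d+m$. For a solution, write $ru-z^su^*p=ff^*g$, so that $\deg g<m$. The map $(p,r)\mapsto g$ is injective, since $g=0$ forces $r$ to be divisible by $z^su^*$, which has degree at least $n$.

Dividing by $z^nu\bar u$ gives
$$\sigma g=z^{-n}r/\bar u-z^mp/u.\tag{10}$$
The first term expands in negative powers of $z$, and the second in powers at least $m$. Hence $T_mg=0$.

Conversely, suppose $T_mg=0$. Splitting the series of $\sigma g$ gives (10), with $p$ a polynomial and $r$ a Laurent polynomial whose exponents are less than $n$. The poles of $\sigma$ at $0$ and $\infty$ have order $n-d$. Comparing orders at $\infty$ shows that $\deg p<n$. Comparing orders at $0$ shows that $r$ is a polynomial. So $(p,r)$ solves (6).

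Finally, $\sigma=c_0+U+\bar U$, where $U=\sum_{j\ge1}c_jz^j$ is a rational function with denominator dividing $u$. Admissibility gives $u(1)\ne0$. In characteristic two it follows that $c_0=\sigma(1)=f(1)^2/u(1)^2\ne0$. ∎

### 5.2 Random symmetric Toeplitz matrices

Nullity sequences of unrestricted Toeplitz matrices are studied in [13]. We need the symmetric case.

**Lemma 5.** Let the $c_j$ be independent, with $c_j$ uniform for $j\ge1$. Let $c_0$ be uniform if $q$ is odd, and have any law on $\mathbb F_q^*$ if $q$ is even. Then $(\nu_m)$ follows the transition rules of $\mathsf h$, started from $(\nu_{-1},\nu_0)=(1,0)$.

*Proof.* The rule for $\nu_1$ is immediate. For $m\ge1$ we find the law of $\nu_{m+1}$ given $c_0,\dots,c_{m-1}$. Define a linear functional by $\ell(z^j)=c_{|j|}$. Then $T_m$ represents the symmetric form $\ell(g_1\bar g_2)$ on polynomials of degree less than $m$. Note that $|\nu_{m+1}-\nu_m|\le1$.

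*State $(0,0)$.* The Desnanot–Jacobi identity gives
$$\det T_{m+1}\det T_{m-1}=(\det T_m)^2-D^2,$$
where $D$ is affine in $c_m$ with slope $\pm\det T_{m-1}\ne0$. So exactly $e$ values of $c_m$ make $T_{m+1}$ singular.

*State $(1,0)$, $q$ odd.* The matrix $T_{m+1}$ is singular exactly when $b^\top T_m^{-1}b=c_0$, where $b=(c_m,\dots,c_1)^\top$. Let $(y_0,\dots,y_{m-1})$ be the first column of $T_m^{-1}$. Then $y_0=\det T_{m-1}/\det T_m=0$, so the equation has no term in $c_m^2$.

The vector $(y_1,\dots,y_{m-1})$ spans $\ker T_{m-1}$, which is stable under reversal. So $y_{m-i}=\pm y_i$ with a fixed sign. The coefficient of $c_m$ is therefore
$$2\sum_{i=1}^{m-1}y_ic_{m-i}=\pm2\sum_{i=1}^{m-1}y_ic_i=\pm2.$$
Exactly one value of $c_m$ makes $T_{m+1}$ singular.

*State $(1,0)$, $q$ even.* Suppose there are nonzero $k_1\in\ker T_{m-1}$ and $k_2\in\ker T_{m+1}$. Since $T_m$ is invertible, $\deg k_2=m$ and $\ell(z^{1-m}k_1)\ne0$.

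In characteristic two, $\ell(g\bar g)=c_0g(1)^2$. So $k_i=(1+z)g_i$ for polynomials $g_i$, and $\deg g_2=m-1$. It follows that $\ell(k_1\bar g_2)\ne0$. But $k_1\bar g_2=zg_1\bar k_2$, and $\ell(zg_1\bar k_2)=0$. This contradiction shows that $\nu_{m+1}=0$.

*Singular states.* Suppose $\nu_m=0$ and $\nu_{m+1}=1$, with $m\ge0$. A generator $k$ of $\ker T_{m+1}$ has degree $m$ and satisfies $k^*=\pm k$. For $j\ge1$ put $\delta_j=\ell(z^jk)$, so that $\ell(z^{-m-j}k)=\pm\delta_j$. Given the earlier entries, $\delta_j$ is a nonconstant affine function of $c_{m+j}$, and so it is uniform.

Let $H$ be the first $j$ with $\delta_j\ne0$. Then $\ell(z^ik)=0$ for $-m-H<i<H$. Thus $k,zk,\dots,z^{H-1}k$ lie in $\ker T_{m+H}$, and $\nu_{m+H}\ge H$.

Now let $g=\sum g_jz^j\in\ker T_{m+2H}$. For $H\le i<2H$,
$$0=\ell(z^ik\bar g)=\sum_{j\le i-H}g_j\delta_{i-j}.$$
So the first $H$ coefficients of $g$ vanish. By reversal, so do the last $H$. The remaining coefficients form a vector in $\ker T_m$, and hence $g=0$.

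Therefore $\nu_{m+2H}=0$, and $\nu_m,\dots,\nu_{m+2H}$ is a tent of height $H$. Each upward step is followed by another with conditional probability $1/q$, as required. ∎

### 5.3 Equidistribution of the entries

From (7),
$$A_d=\gamma q^d+O(d+1),\qquad \gamma=\frac{(1-1/q)^2}{(1+1/q)^e}.\tag{11}$$
Assume that $n$ is large, and put $J=\lfloor n/50\rfloor$.

**Lemma 6.** Let $n-J\le d<n$, and let $u$ be uniform among the admissible polynomials of degree $d$. If $\Lambda=\sum_{0\le j<J}\lambda_jz^j$ satisfies $\Lambda+\bar\Lambda\ne0$, then
$$\mathbb E\,\psi\Big(\sum_{j<J}\lambda_jc_j(u)\Big)\ll q^{-2J}.$$

*Proof.* We fix $a=u-u^*$ and reduce the remaining sum to Kloosterman sums.

**Step 1: a residue formula.** The constant term of the two-sided series of $F=A/u+B/\bar u$ is minus the sum of the residues of $F\,dz/z$ at $\infty$ and at the roots of $u$. This follows by treating the two terms separately. We apply it to $F=\Lambda\sigma$, whose constant term is $\sum\lambda_jc_j$. Put
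$$\Omega=\frac{\Lambda f\bar f\,z^d}{a\,u}\,\frac{dz}{z}.$$
We have $1/(uu^*)=(1/u^*-1/u)/a$, and $au^*$ does not vanish at the roots of $u$. The residue theorem therefore gives
$$\sum_j\lambda_jc_j=-\operatorname{Res}_\infty\Big(\Lambda\sigma\frac{dz}z\Big)-\operatorname{Res}_0\Omega-\operatorname{Res}_\infty\Omega-\sum_{\theta\ne0,\ a(\theta)=0}\operatorname{Res}_\theta\Omega.\tag{12}$$

**Step 2: discarding exceptional $a$.** Put $w=z+1/z$ and $D=\lceil d/2\rceil$. Let $a_0=1-z$ for odd $d$, and $a_0=1-z^2$ for even $d$. The linear map $u\mapsto u-z^d\bar u$, on all polynomials of degree at most $d$, has image
$$\{a_0(z)\,z^{D-1}\mu(w):\deg\mu<D\}.$$
This associates a polynomial $\mu$ to each $u$.

Discard $u$ if $\deg\mu<D-1-2J$, or if $\mu$ is divisible by the square of a polynomial of degree greater than $2J$. For uniform $\mu$, these events have probability $O(q^{-2J})$. By (11), the same bound holds for uniform admissible $u$.

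For the remaining $u$, we have $\operatorname{ord}_0a\le2J$ and $\deg a\ge d-2J$. The squarefull part of $\mu$ has degree at most $6J$. Regard $\Lambda+\bar\Lambda$ as a nonzero polynomial in $w$ of degree less than $J$. Write $\mu=\mu_1\mu_2$, where $\mu_1$ is the product of the monic irreducibles that divide $\mu$ exactly once and do not divide $(w^2-4)(\Lambda+\bar\Lambda)$. Then
$$\deg\mu_1\ge(D-1-2J)-(7J+1)\ge n/2-10J.\tag{13}$$

**Step 3: classes.** Let $E=z^{d/2}$ for even $d$, and $E=z^{(d-1)/2}(1+z)$ for odd $d$. Partition the polynomials of degree at most $d$ into classes
$$u=u_0+E(z)\,b(w),\qquad \deg b\le\lfloor d/2\rfloor-4J.$$
On each class, $a$ is fixed, and so are the first and last $4J$ coefficients of $u$.

Consider a class containing an admissible polynomial that was not discarded. Its admissible members are exactly those coprime to $a$. In the first three terms of (12), the functions multiplying $dz/z$ have poles of order less than $4J$. These three terms are therefore constant on the class. It remains to bound the mean over $b$ of
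$$W(b)=\mathbf 1[\gcd(u,a)=1]\;\psi\Big(-\sum_{\theta\ne0,\ a(\theta)=0}\operatorname{Res}_\theta\Omega\Big).$$

**Step 4: local factors.** The function $W$ factors according to the nonzero roots of $a$. The roots of $a_0(z)\mu_2(w)$ contribute a factor of modulus at most one, which depends only on $b$ modulo $(w^2-4)\mu_2$.

Let $\pi$ be an irreducible factor of $\mu_1$, let $\omega$ be a root of $\pi$, and write $\omega=\theta+\theta^{-1}$. Then $\theta$ and $\theta^{-1}$ are distinct simple roots of $a$, and
$$\operatorname{Res}_\theta\Omega=\frac{\Lambda(\theta)X}{b(\omega)+Y},\qquad X=\frac{f(\theta)f(\theta^{-1})\theta^{d-1}}{a'(\theta)E(\theta)},\qquad Y=\frac{u_0(\theta)}{E(\theta)}.$$
Here $X\ne0$, because $\theta$ has degree at most $d<n$ over $\mathbb F_q$. We have
$$a'(\theta^{-1})=\theta^{2-d}a'(\theta),\qquad E(\theta^{-1})=\theta^{-d}E(\theta),\qquad u_0(\theta^{-1})=\theta^{-d}u_0(\theta).$$
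So $X$ and $Y$ are invariant under $\theta\mapsto\theta^{-1}$, and they lie in $\mathbb F_q(\omega)$. Summing over all roots above $\pi$, the factor belonging to $\pi$ is
$$\psi\Big(-\operatorname{Tr}_{\mathbb F_q(\omega)/\mathbb F_q}\frac{(\Lambda(\theta)+\Lambda(\theta^{-1}))X}{b(\omega)+Y}\Big),$$
interpreted as zero when the denominator vanishes. The numerator is nonzero. By (W2), every normalized Fourier coefficient of this factor is at most $2q^{-\deg\pi/2}$ in modulus.

**Step 5: completion.** By the Chinese remainder theorem, every normalized Fourier coefficient of $W$ modulo $(w^2-4)\mu$ has modulus at most
$$\prod_{\pi\mid\mu_1}2q^{-\deg\pi/2}=q^{-\deg\mu_1/2+o(n)}.$$
We used here that a polynomial of degree at most $n$ has $o(n)$ distinct irreducible factors.

The permitted $b$ map onto a subspace of codimension at most $4J+1$ in this residue ring. So the mean of $W(b)$ is a sum of at most $q^{4J+1}$ Fourier coefficients. By (13), its modulus is at most
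$$q^{9J-n/4+o(n)}\ll q^{-2J}.$$
Sum over the classes and use $A_d\gg q^d$. ∎

### 5.4 From tents to arbitrary positions

For odd $q$, Lemma 6 covers every nontrivial Fourier coefficient of the law of $(c_0,\dots,c_{J-1})$. For even $q$, it covers all those with $(\lambda_1,\dots,\lambda_{J-1})\ne0$, and $c_0\ne0$ by Lemma 4. In both cases, Fourier inversion shows that this law is within $O(q^{-J})$ in total variation of a law allowed in Lemma 5.

By Lemma 4, the $J$ values of $h$ after a uniform tent of any given height $H\le J$ therefore follow the chain started from $(1,0)$, up to an error $O(q^{-J})$.

Call $t\in\mathbb Z/N$ a *start* if $(h(t-1),h(t))=(0,1)$. Starts correspond to tents. By (11), their density is
$$\frac eN\sum_{d<n}A_d=\beta+O(n^2q^{-n}),\qquad \beta=\frac{e\gamma}{q-1}.$$
The proportion of tents of height $H$ is $(q-1)q^{-H}+O(n^2q^{-n})$, in agreement with the chain. So the first $J$ values of $h$ from a uniform start have a law within $O(q^{-J})$ of $\Pr_{01}$, the law of the chain with $(\mathsf h_{-1},\mathsf h_0)=(0,1)$.

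Let $\tau$ be the return time of the chain to $(0,1)$. It has an exponential tail, and
$$\mathbb E\,\tau=\frac{2q}{q-1}+\frac{q-e+1}{e}=\frac1\beta.$$
By the cycle formula for stationary measures, a set $\mathcal A$ of patterns of length $L$ has stationary probability
$$\Pr(\mathcal A)=\beta\sum_{j\ge0}\Pr\nolimits_{01}\big(\tau>j,\ (\mathsf h_j,\dots,\mathsf h_{j+L-1})\in\mathcal A\big).$$

Now let $L\le J/2$. Classify each $t\in\mathbb Z/N$ by its distance $j\ge0$ from the latest start, and keep only those with $j<J/2$. This shows that the frequency of $\mathcal A$ in $h$ is at least
$$\Pr(\mathcal A)-O(Jq^{-J})-\beta\sum_{j\ge J/2}\Pr\nolimits_{01}(\tau>j)\ \ge\ \Pr(\mathcal A)-O(\exp(-cn)).$$
The same inequality for the complement of $\mathcal A$ gives the upper bound. This proves Theorem C. ∎
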